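\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cD{\mathcal{D}}
\def\cI{\mathcal{I}}

\title{\bf Coexistence of three cyclically competing species driven by demographic noise and dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the rock-paper-scissors particle system, in which each of three species replaces the preceding one on contact. In a well-mixed population, demographic noise eliminates two species. Simulations have long suggested that all three persist in the plane, and proving this, even for some parameters, is a problem posed by Durrett. We prove coexistence in dimensions one and two when each lattice site carries a large but fixed number $K$ of individuals. The invasion rates must satisfy an explicit condition, which holds whenever their ratios are less than four. No mutation, stirring or stabilizing interaction is added. The large population limit has a continuum of neutral cycles, so the outcome is decided by effects of order $1/K$. We show that noise desynchronizes neighboring cycles, and that dispersal then damps the oscillations faster than noise amplifies them. The stationary frequencies converge to the center of the cycles as $K\to\infty$.
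\end{abstract}

\section{Introduction}

Cyclic competition is one of the standard examples of diversity that depends on space. Three bacterial strains, each of which beats one other, persist on a plate but not in a shaken flask (Kerr et al.\ \cite{kerr}). The simplest model is the cyclic particle system of Bramson and Griffeath \cite{BG} and Tainaka \cite{tainaka}: an individual of type $i-1$ becomes of type $i$ at rate $\beta_i$ times the fraction of its neighbors of type $i$, types being counted modulo $3$.

In a well-mixed population of size $K$, two types are lost in a time of order $K$ (Reichenbach et al.\ \cite{RMF}). On $\Z$ with nearest neighbors, the system forms ever larger patches of a single type (Foxall and Lyu \cite{FL}). In the plane, simulations show coexistence (Tainaka \cite{tainaka}, Durrett and Levin \cite{DL}, Frean and Abraham \cite{FA}). Problem 7 of Durrett's Wald lecture \cite{wald} asks for a proof for all rates, or failing that for some choice of parameters. We know of no earlier proof of coexistence for this rule on $\Z^d$, for any rates and any finite neighborhoods.

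The available methods compare the particle system with a deterministic limit on a bounded time interval (Durrett \cite{memoir,games}). They require that the limit push the frequencies away from the boundary of the simplex. Here it does not: the mean-field equation has a first integral $V$, and its nonconstant interior orbits are all periodic.

\medskip
In this article we prove coexistence in dimensions one and two for large neighborhoods made of whole boxes of $K$ sites, under the condition $\beta_i<4\beta_{i+1}$. This covers equal rates, and the rates simulated in \cite{wald}. It answers the second form of Durrett's question for these neighborhoods. We do not treat nearest neighbors, neighborhoods centered at each site, or arbitrary rates.

Our starting point is the analysis of a neutral marker by Billiard, Ferri\`ere, M\'el\'eard and Tran \cite{BFMT}, extended to structured populations by Forien et al.\ \cite{FSTT}. A quantity that the ecological dynamics leaves unchanged is moved by demographic noise on the time scale $K$. Its motion is found from its semimartingale decomposition, by averaging over the fast ecological variables. We apply this idea to $V$, with the cycle in the role of the ecological equilibrium. Noise increases $V$ at a rate of order $1/K$, and differences between neighboring sites decrease it. We show that, on cycles whose frequency varies with the amplitude, noise sustains differences for which the second effect exceeds any multiple of $1/K$.

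Several ingredients have precedents. Abta, Schiffer and Shnerb \cite{ASS} proposed that an amplitude-dependent frequency stabilizes noisy metapopulations. The absence of synchronized oscillations in dimensions at most two is predicted by Grinstein et al.\ \cite{GMSB}. The first integral is a classical Lyapunov functional for Lotka-Volterra equations with diffusion (Rothe \cite{rothe}). In our model a species moves only where its prey is present, so this property needs a new proof, and the resulting dissipation is degenerate. Much of our work consists in showing that the mixed state nevertheless invades arbitrary surroundings.

\medskip
Section \ref{sec:model} defines the model. Section \ref{sec:thm} describes the neutral cycles and states the theorem. Section \ref{sec:proof} contains the proof, except for one deterministic proposition, which is proved in the appendix.

\section{The stochastic model}\label{sec:model}

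Each site $x\in\Z^d$ carries $K$ individuals, with types in $\Z/3\Z$. Let $u_i(x)$ be the frequency of type $i$ at $x$. Thus $u(x)$ belongs to the simplex $\Delta$ of probability vectors in $\R^3$. Given a dispersal kernel $k$, set
$$v(x)=\sum_y k(x-y)\,u(y).$$
Each individual of type $i-1$ at $x$ becomes of type $i$ at rate $\beta_i v_i(x)$. There are no other transitions.

\begin{hyp}\label{hyp}
\leavevmode
\begin{itemize}
\item The dimension $d$ is $1$ or $2$.
\item The kernel $k$ is a symmetric probability on $\Z^d$. Its support is finite and contains $0$ and the unit vectors.
\item The rates are positive, and $\beta_i<4\beta_{i+1}$ for each $i\in\Z/3\Z$.
\end{itemize}
\end{hyp}

We construct the process $u(t,x)$ from independent Poisson clocks. For each $i$, at rate $\beta_i$, each individual draws an arrow to a uniform individual of a site chosen according to $k$. It adopts type $i$ if it has type $i-1$ and the chosen individual has type $i$. This defines a Feller process, whose generator we denote by $L$.

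\begin{rem}
Tile $\Z^d$ by cubes of $K$ sites, and let the neighbors of a site be the sites in its own cube and in the adjacent cubes. The cyclic particle system with these neighborhoods is our model, with $k$ uniform on $\{-1,0,1\}^d$.
\end{rem}

\section{Coexistence of the three species}\label{sec:thm}

\subsection{The neutral cycles}

Set $b_i(p,q)=\beta_ip_{i-1}q_i-\beta_{i+1}p_iq_{i+1}$. Suppose that the initial conditions converge at each site as $K\to\infty$. Then the process converges in probability, locally uniformly in space and time, to the solution of
\begin{equation}\label{ode}
\partial_t u(x)=b(u(x),v(x)),\qquad x\in\Z^d.
\end{equation}
This follows from the inequalities of Doob and Gronwall for the norm $\sum_xe^{-|x|}|u(x)|$. Spatially constant solutions satisfy the mean-field equation $\dot p=b(p,p)$. Its only interior equilibrium $\rho$ and its first integral $V$ are
$$\rho_i=\frac{\beta_{i-1}}{\beta_1+\beta_2+\beta_3},\qquad V(p)=-\sum_i\rho_i\log p_i .$$
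The function $V$ is positive, strictly convex, minimal at $\rho$ and infinite on the boundary of $\Delta$.

For $h>V(\rho)$, the curve $\{V=h\}$ is a periodic orbit. Let $1/\omega(h)$ be its period. Since the vector field and $V$ are analytic, so is $\omega$. On this orbit some coordinate $p_i$ decreases from $\rho_i$ to $e^{-h}$, at a bounded exponential rate. Hence $\omega(h)\to0$ as $h\to\infty$, and the zeros of $\omega'$ in $(V(\rho),\infty)$ are isolated.

\subsection{Main theorem}

Let $\rho^K\in\Delta\cap K^{-1}\Z^3$ satisfy $|\rho^K-\rho|\le 2/K$.

\begin{thm}\label{thm}
Suppose that Assumption \ref{hyp} holds.
\begin{itemize}
\item[(i)] If $u(0,x)=\rho^K$ for all $x$, then
$$\lim_{K\to\infty}\ \sup_{t\ge0}\ \E\,|u(t,0)-\rho|^2=0.$$
\item[(ii)] For all large $K$, there is a translation invariant stationary distribution under which, almost surely, each type is present at infinitely many sites. Under these distributions, $u(0)\to\rho$ in probability as $K\to\infty$.
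\item[(iii)] For all large $K$, and every initial configuration in which some site contains the three types, there is a positive probability that at all times some site contains the three types.
\end{itemize}
\end{thm}

\begin{rem}
The limiting frequency of a species is proportional to the invasion rate of its prey. This is the ``survival of the weakest'' of Frean and Abraham \cite{FA}. The mean-field equation gives these frequencies only as averages over a cycle. In the stationary state of the spatial model, they are the actual local frequencies, up to an error that vanishes as $K\to\infty$.
\end{rem}

\subsection{Two examples}

Suppose that all rates equal $1$. For an isolated site, a direct computation gives $L(u_1u_2u_3)=-3u_1u_2u_3/K$. Diversity is thus lost on the time scale $K$. By Theorem \ref{thm}, any fixed amount of dispersal between nearest sites prevents this loss when $K$ is large. This is true even on the line, in contrast with \cite{FL}.

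The rates simulated in \cite{wald} are $(\beta_1,\beta_2,\beta_3)=(0.3,0.7,1)$. They satisfy Assumption \ref{hyp}, and the limiting frequencies are $(0.5,0.15,0.35)$.

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

We follow an average of $V$ over a box of radius about $\sqrt K$. As long as $V$ is bounded on this box, fluctuations prevent the average from rising through a given interval (Section \ref{sec:noise}). Conversely, as long as the average is low, $V$ stays bounded on a box that slowly grows (Section \ref{sec:spread}). A comparison with oriented percolation then concludes.

We write $|x|$ for the supremum norm on $\Z^d$ and $\Lambda(z,\ell)=\{x:|x-z|\le\ell\}$. We write $x\sim y$ if $k(x-y)>0$, $r$ for the range of $k$, and $e$ for the first unit vector. The mean of $f$ over a cube $Q$ is $\langle f\rangle_Q$. Let $\pi(x,y)$ be the nearest-neighbor path from $x$ to $y$ that adjusts the coordinates one after the other. If $Q$ has radius $\ell\ge1$ and $f\ge0$, counting the paths through a point gives
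\begin{equation}\label{path}
|Q|^{-2}\sum_{x,y\in Q}\ \sum_{z\in\pi(x,y)}f(z)\le C\ell\,\langle f\rangle_Q .
\end{equation}

Fix $h_0>V(\rho)$ and $\eta\in(0,1/5)$ such that, with $h_m=h_0+m\eta$, the derivative $\omega'$ does not vanish on $I=[h_0,h_5]$. We may take $h_5$ arbitrarily close to $V(\rho)$. Constants $c,C>0$ depend only on $d,k,\beta$ and $I$, unless a subscript indicates otherwise. We abbreviate $V(u(x))$ to $V(x)$, and $V(u(t,x))$ to $V(t,x)$.

\subsection{Semimartingale decomposition and two drift inequalities}

Let $F$ be a smooth function of finitely many $u(x)$, and let $\partial_x$ be the derivative with respect to $u(x)$. The derivative of $F$ along \eqref{ode} is $\cD F=\sum_x\partial_xF\cdot b(u(x),v(x))$. Each site makes jumps of size $O(1/K)$ at rate $O(K)$. Therefore
\begin{equation}\label{semi}
F(u(t))=F(u(0))+\int_0^tLF(u(s))\,ds+M^F_t,\qquad |LF-\cD F|\le\frac CK\sum_x\sup|\partial_x^2F|,
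\end{equation}
where $M^F$ is a martingale. Its bracket grows at rate at most $C\|F\|^2/K$, where $\|F\|^2=\sum_x\sup|\partial_xF|^2$.

Set $c_i=\rho_i\beta_i$. Since $\rho_i\beta_{i+1}=c_{i+2}$, we have
$$\cD V(x)=-\sum_yk(x-y)\,\Gamma(u(x),u(y)),\qquad\Gamma(p,q)=\sum_ic_i\Big(p_{i-1}\frac{q_i}{p_i}-q_{i-1}\Big).$$
The condition on the rates is equivalent to $c_{i+1}<4c_i$ for all $i$. It is used only in the next lemma.

\begin{lem}\label{alg}
For $p,q$ in the interior of $\Delta$, the quantity $J=J(p,q)=\Gamma(p,q)+\Gamma(q,p)$ satisfies
\begin{equation}\label{J}
|p-q|^2\le CJ,\qquad p_{i-1}\Big|\frac{q_i}{p_i}-1\Big|\le C\big(\sqrt{p_{i-1}J}+J\big),\qquad\Gamma(p,q)\ge-C\min(1,\sqrt J).
\end{equation}
\end{lem}

\begin{proof}
Let $d_i=q_i-p_i$. Then $J=\sum_ic_iT_i$, where
\begin{equation}\label{T}
T_i=d_i\Big(\frac{p_{i-1}}{p_i}-\frac{q_{i-1}}{q_i}\Big)=\frac{p_{i-1}d_i^2}{p_iq_i}-\frac{d_id_{i-1}}{q_i}=\frac{q_{i-1}d_i^2}{p_iq_i}-\frac{d_id_{i-1}}{p_i}.
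\end{equation}
After a cyclic relabeling and possibly an exchange of $p$ and $q$, we have $d_1,d_2\ge0$ and $d_3=-d_1-d_2$. Put $H=(\sqrt{q_1}-\sqrt{p_1})^2$. Then
$$T_1\ge\frac{d_1|d_3|}{p_1}\ge\frac{d_1^2}{p_1}\ge4H,\qquad T_3\ge d_2|d_3|,\qquad T_2=p_1\frac{q_2}{p_2}+q_1\frac{p_2}{q_2}-p_1-q_1\ge-H.$$
Hence
$$J=(c_1-c_2/4)T_1+c_2(T_2+T_1/4)+c_3T_3\ge c\sum_i|T_i|.$$
The first inequality follows, because $T_1+T_3\ge d_3^2$.

Let $\psi(s)=(s-1)^2/(s+1)$. Both $\psi(q_i/p_i)$ and $\psi(p_i/q_i)$ are at most $d_i^2/(p_iq_i)$. We claim that
$$p_{i-1}\psi(q_i/p_i)+q_{i-1}\psi(p_i/q_i)\le CJ.$$
For $i=1,3$ this follows from \eqref{T}, since $d_id_{i-1}\le0$. For $i=2$, the number $E=p_1d_2^2/(p_2q_2)$ satisfies
$$E=T_2+\frac{d_1d_2}{q_2}\le T_2+\frac{d_1^2}{2p_1}+\frac E2,$$
so $E\le CJ$. Moreover $q_1\le2p_1+2H$ and $\psi(p_2/q_2)\le1$, whence $q_1\psi(p_2/q_2)\le2E+2H$. This proves the claim.

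Since $|s-1|\le\sqrt{2\psi(s)}+\psi(s)$, the second inequality holds for both orders of $p$ and $q$. The first two give $|\Gamma|\le C(\sqrt J+J)$. As $\Gamma\ge-C$, the third follows.
\end{proof}

We measure local differences by
$$j(x)=\sum_{y\sim x}|u(y)-u(x)|,\qquad J(x)=\sum_{y\sim x}J(u(x),u(y)),$$
so that $j(x)^2\le CJ(x)$. Given $z$ and $\ell$, let $w$ be the probability on $\Z^d$ proportional to $(1-|x-z|/\ell)_+^2$. Define
$$X_{z,\ell}=\sum_xw(x)V(x),\qquad\cI_{z,\ell}=\sum_{x\sim y}\min(w(x),w(y))\,J(u(x),u(y)).$$

\begin{lem}\label{entropy}
If $V$ is finite on $\Lambda(z,\ell+r)$, then $\cD X_{z,\ell}\le-c\,\cI_{z,\ell}+C\ell^{-2}$.
\end{lem}

\begin{proof}
Write $w=\varphi^2$, and consider a pair with $\delta=\varphi(x)-\varphi(y)\ge0$. Its contribution to $-\cD X_{z,\ell}$ is $k(x-y)$ times
$$w(y)J+(2\varphi(y)\delta+\delta^2)\,\Gamma(u(x),u(y))\ge w(y)J-C\varphi(y)\delta\sqrt J-C\delta^2\ge\tfrac12w(y)J-C\delta^2.$$
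The sum of $\delta^2$ over the pairs $x\sim y$ is $O(\ell^{-2})$.
\end{proof}

The second inequality expresses that sites on different cycles drift out of phase. Choose a smooth nondecreasing function $g$ with $g'=1$ on $I$, such that $g'$ is supported in a slightly larger compact interval on which $\omega'\ne0$. Then $G=g\circ V$ is smooth on $\Delta$.

\begin{lem}\label{shear}
Let $|x-y|\le\ell$, with $\ell\ge1$, and let $Y_{xy}=G(u(y))-G(u(x))$. There is a smooth function $F_{xy}$ of $(u(z))_{z\in\pi(x,y)}$ such that
$$\cD F_{xy}\ge\tfrac12Y_{xy}^2-C\sum_{z\in\pi(x,y)}j(z)^2-C\ell\,\big(j(x)^2+j(y)^2\big).$$
Each of $\sup|F_{xy}|$, $\|F_{xy}\|$ and $\sum_z\sup|\partial_z^2F_{xy}|$ is at most $C\ell$.
\end{lem}

\begin{proof}
Let $\vartheta\in\R/\Z$ be a smooth angle on the cycles, such that $\dot\vartheta=\omega(V)$ along the mean-field flow. Let $\chi=g'/\omega'$, and let $\Theta$ be the smooth one-form $\chi(V)\,d\vartheta$ on $\Delta$. Choose a smooth function $\Psi$ on $\Delta^2$ which, near the diagonal, equals
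$$\Psi(p,q)=\chi(V(p))\,\big(\vartheta(q)-\vartheta(p)\big).$$
If $p$ and $q$ follow the mean-field flow, then near the diagonal $\dot\Psi=\chi(V(p))\big(\omega(V(q))-\omega(V(p))\big)$. Consequently, on all of $\Delta^2$,
$$\dot\Psi=G(q)-G(p)+O(|p-q|^2),\quad\partial_q\Psi=\Theta(q)+O(|p-q|),\quad\partial_p\Psi=-\Theta(p)+O(|p-q|).$$

Let $Z$ be the sum of $\Psi(u(z),u(z'))$ over the successive edges $(z,z')$ of $\pi=\pi(x,y)$. We have $b(u(z),v(z))=b(u(z),u(z))+O(j(z))$. In $\cD Z$, both the terms in $G$ and the terms in $\Theta$ telescope. Thus
$$\cD Z=Y_{xy}+O\big(j(x)+j(y)\big)+O\Big(\sum_{z\in\pi}j(z)^2\Big).$$
Since $G$ is a first integral, $|\cD Y_{xy}|\le C(j(x)+j(y))$. Also $|Y_{xy}|\le C$ and $|Z|\le C\sum_{z\in\pi}j(z)$. Take $F_{xy}=Y_{xy}Z$ and apply $2ab\le a^2+b^2$. The last assertion holds because $Z$ is a sum of $O(\ell)$ smooth terms, and each site occurs in at most two of them.
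\end{proof}

We also need a deterministic result, which turns a bound on an average into a pointwise bound just outside the region under consideration.

\begin{prop}\label{det}
Let $D$ be large enough, and let $\ell_1$ be the power of $2$ in $[D^{20},2D^{20})$. There is $T_0=T_0(D)$ with the following property. Let $u$ solve \eqref{ode}, and let $x_0\in\Z^d$ and $\nu\in\{-1,1\}^d$. Suppose that throughout $[0,T_0]$,
$$V\le D+1\ \text{ on }x_0+\nu[2,18\ell_1]^d,\qquad X_{x_0+10\ell_1\nu,\,\ell_1}\le h_5,$$
where multiplication by $\nu$ is coordinatewise. Then $V(T_0,x_0)\le D/2$.
\end{prop}

We fix $D\ge h_5+1$ for which this holds, and which also satisfies \eqref{Dlarge} below. We let $R$ be the power of $2$ in $[\sqrt K,2\sqrt K)$.

\subsection{Fluctuations around a cycle}\label{sec:noise}

The restriction $d\le2$ is used only in the following lemma.

\begin{lem}\label{calm}
For all $A\ge1$ and $\varepsilon>0$, there are integers $S,n$ such that, for large $K$ and every initial configuration, the event
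$$\mathcal C=\Big\{V(t,0)\in I\text{ for some }t\le S,\quad\frac1S\int_0^S\langle j^2\rangle_{\Lambda(0,n)}\,dt\le\frac AK\Big\}$$
has probability at most $\varepsilon$.
\end{lem}

\begin{proof}
\emph{Step 1: the linearized equation.} Let $p_t$ be a mean-field solution with $V(p_t)\in I$ and period $\tau$. For fields $\zeta$ with values in the plane $\{\sum_i\zeta_i=0\}$, consider
\begin{equation}\label{lin}
\partial_t\zeta=b(\zeta,p_t)+b(p_t,k*\zeta).
\end{equation}
Let $U(t,s;x)$ be the kernel of its propagator and $U_\xi(t,s)$ its Fourier transform. By Gronwall's inequality, $|U(t,s;x)|\le C_Se^{-|x|}$ for $0\le s\le t\le S$. We claim that, uniformly in $p_0$,
\begin{equation}\label{sigma}
\sigma^2(t):=\int_0^t\int_{[-\pi,\pi]^d}|e^{\mathrm i\xi_1}-1|^2\,|U_\xi(t,s)|^2\,d\xi\,ds\longrightarrow\infty\qquad(t\to\infty).
\end{equation}

Let $P_\xi=U_\xi(t,t-\tau)$. Since $k$ is symmetric, this is a real $2\times2$ matrix equal to $P_0+O(|\xi|^2)$. In the coordinates $(V,\vartheta)$, we have $P_0=\left(\begin{smallmatrix}1&0\\\tau\omega'&1\end{smallmatrix}\right)$. Thus, for small $\xi$, $\det P_\xi=1+O(|\xi|^2)$. The matrix $N=P_\xi/\sqrt{\det P_\xi}$ has trace $2+O(|\xi|^2)$, and its traceless part has norm at least $c$.

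By the Cayley-Hamilton theorem, the traceless part of $N^m$ is $a_m$ times that of $N$. Here $a_m\ge m$ if $\operatorname{tr}N\ge2$. Otherwise $a_m=\sin(m\phi)/\sin\phi$ with $0<\phi\le C|\xi|$. In both cases,
$$\sum_{m\le|\xi|^{-2}}|P_\xi^m|^2\ge c\sum_{m\le|\xi|^{-2}}a_m^2\ge c\,|\xi|^{-4}.$$
Propagators over at most one period have bounded inverses. Hence
$$\sigma^2(t)\ge c\int_{C/\sqrt t\le|\xi|\le c}\xi_1^2\,|\xi|^{-4}\,d\xi,$$
which diverges for $d\le2$.

\emph{Step 2: reduction to a cycle.} We shall choose $S$ large, and then $n$ large. By compactness, it suffices to prove $\limsup\P(\mathcal C)<\varepsilon$ along any sequence $K\to\infty$ with convergent initial configurations. The process then converges to a solution of \eqref{ode}. So $\P(\mathcal C)\to0$, unless this solution equals, on $[0,S]\times\Lambda(0,n)$, a single mean-field solution $p_t$ with $V(p_t)\in I$. We assume the latter.

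\emph{Step 3: Gaussian fluctuations.} Let $\zeta(x)=u(x+e)-u(x)$, so that $|\zeta|\le j$. Its drift is exactly
$$b\big(\zeta(x),v(x+e)\big)+b\big(u(x),(k*\zeta)(x)\big).$$
Let $M(t,y)$ be the martingale part of $\zeta(t,y)$, and let $\Lambda'=\Lambda(0,3n/4)$. For $|x|\le n/2$, differentiate $\sum_{y\in\Lambda'}U(t,s;x-y)\zeta(s,y)$ with respect to $s$. This gives
$$\zeta(t,x)=\sum_{y\in\Lambda'}U(t,0;x-y)\zeta(0,y)+\sum_{y\in\Lambda'}\int_0^tU(t,s;x-y)\,dM(s,y)+\mathcal E,$$
$$|\mathcal E|\le\big(C_Se^{-n/5}+o_\P(1)\big)\int_0^S\sum_{y\in\Lambda(0,n)}|\zeta(s,y)|\,ds.$$
If $n$ is large, then $\P(\mathcal C,\sqrt K|\mathcal E|>1)\to0$ by the Cauchy-Schwarz inequality. The first sum is deterministic.

The martingale parts of $\sqrt K\,u(y)$ are orthogonal for distinct $y$, and their jumps vanish. For the sites involved, the densities of their brackets converge to
$$\sum_i\beta_i\,p_{t,i-1}\,p_{t,i}\,(\delta_i-\delta_{i-1})^{\otimes2},$$
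where $(\delta_i)$ is the standard basis of $\R^3$. This matrix is uniformly positive on our plane. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, $\sqrt K$ times the second sum converges to a Gaussian vector. By Plancherel's identity, its covariance has trace at least $c\sigma^2(t)$ when $t\in[S/2,S]$ and $n$ is large. Therefore, for any $B\ge1$,
$$\limsup_K\P\big(\mathcal C,\ \sqrt K|\zeta(t,x)|\le B\big)\le CB/\sigma(t).$$

On $\mathcal C$, we have $\sqrt K|\zeta|\le C\sqrt A$ on at least half of $[S/2,S]\times\Lambda(0,n/2)$. Averaging over this set gives
$$\limsup_K\P(\mathcal C)\le C\sqrt A\,\Big/\inf_{t\ge S/2}\sigma(t).$$
By \eqref{sigma}, this is less than $\varepsilon$ when $S$ is large.
\end{proof}

Given $A$ and $S$, call a time interval of length $S$ \emph{idle for $z$} if the mean of $\cI_{z,R}$ over it is at most $A/K$ and if, throughout it,
\begin{equation}\label{band}
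V\le D\ \text{ on }\Lambda(z,2R),\qquad h_1\le X_{z,R}\le h_4.
\end{equation}

\begin{prop}\label{idle}
For every $A$ there is an integer $S$ such that, for large $K$ and every initial configuration, $[0,S]$ is idle for $z$ with probability at most $1/5$.
\end{prop}

\begin{proof}
Let $w$ be the weight of $X_{z,R}$. Choose $\kappa>0$, independent of $K$, such that the complement of $Q=\Lambda(z,(1-2\kappa)R)$ has weight at most $\eta/(2D)$. With $Q'=\Lambda(z,(1-\kappa)R)$, we have $\cI_{z,R}\ge c_D\langle j^2\rangle_{Q'}$.

Consider a configuration satisfying \eqref{band}. Each of the sets $\{V\ge h_0\}$ and $\{V\le h_5\}$ has weight at least $\eta/D$, and so fills a fraction at least $c_D$ of $Q$. Let $f$ be the fraction of $Q$ where $V\in I$. If $f$ is small enough, the same lower bound, with a smaller constant, holds for $\{V>h_5\}$ and $\{V<h_0\}$.

Let $\bar V$ be the projection of $V$ onto $I$. For nearest neighbors $x,y$,
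$$|\bar V(x)-\bar V(y)|\le Cj(x)\big(\mathbf 1_I(V(x))+\mathbf 1_I(V(y))\big)+Cj(x)^2.$$
Indeed, $\bar V$ is Lipschitz on $\Delta$, and a jump across $I$ forces $j(x)\ge c$. For small $f$, inequality \eqref{path} and the Cauchy-Schwarz inequality now give
$$c_D\le R\sqrt{f\,\langle j^2\rangle_Q}+R\,\langle j^2\rangle_Q .$$
Since $R^2\le4K$, there is $f_0=f_0(A,D)>0$ such that, for large $K$, $f\le f_0$ implies $\cI_{z,R}>A/K$. Thus, in an idle interval, $f>f_0$ at some time.

Apply Lemma \ref{calm} with a constant $A'$ and with $\varepsilon=f_0/10$. By Markov's inequality, with probability at least $4/5$, the translate of $\mathcal C$ occurs for a fraction at most $f_0/2$ of the sites of $Q$. Suppose that this happens and that $[0,S]$ is idle. Then, for a fraction at least $f_0/2$ of the sites $x\in Q$, the time average of $\langle j^2\rangle_{\Lambda(x,n)}$ exceeds $A'/K$. The time average of $\cI_{z,R}$ is therefore at least $c_Df_0A'/K$. For large $A'$, this contradicts idleness.
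\end{proof}

\subsection{Regular blocks}

Fix a large constant $A=A(D)$, to be specified in Lemma \ref{down}, and take the corresponding $S$. A \emph{step} is an interval $[mS,(m+1)S]$, with $m\ge0$ an integer.

For integers $m$ and $n\ge0$, set $z=mRe$. The \emph{block} $(m,n)$ is the part of
$$\Lambda(z,30R)\times[nK^2-K,\ (n+1)K^2]$$
with nonnegative times. Its \emph{test functions} are those $u_i(x)$, $F_{xy}$ and $X_{y,\ell}$ (with integer $\ell$) that depend only on $\Lambda(z,30R)$. In the test functions $X_{y,\ell}$, we replace $V$ by a fixed smooth function on $\Delta$ that equals $V$ on $\{V\le D+1\}$.

During each step, define the \emph{local process} as follows. It starts from the true configuration, uses the same clocks in $\Lambda(z,30R)$, and is frozen elsewhere. The block is \emph{regular} if the following hold within its time interval.
\begin{itemize}
\item[(R1)] For each test function $F$ and all integers $s$ and $T\ge1$,
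$$\sup_{s\le t\le s+T}|M_t^F-M_s^F|\le\|F\|\sqrt{T/K}\,\log^2K.$$
\item[(R2)] In no step does a chain of arrows, followed backward in time, lead from $\Lambda(z,4R)$ to the complement of $\Lambda(z,30R)$.
\item[(R3)] For each $z'\in\{z,z-Re,z+Re\}$, in each run of at least $\log^2K$ consecutive steps, at most half are idle for $z'$ in the local process.
\end{itemize}
Under (R2), the local and true processes agree on $\Lambda(z,4R)$.

\begin{lem}\label{regular}
There is $\gamma_K\to0$ such that, for every initial configuration, any $N$ disjoint blocks are all irregular with probability at most $\gamma_K^N$.
\end{lem}

\begin{proof}
At least $N/3$ of the blocks fail the same condition. By a union bound over subsets, it suffices to prove the assertion for each condition separately. Each condition consists of $O(K^C)$ requirements. We may therefore fix one requirement in each block, and prove the bound $(Ce^{-c\log^2K})^N$.

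For (R1), take $\theta=\pm\sqrt{K/T}/\|F\|$. Consider the exponential martingale
$$\exp\Big(\theta F(u(t))-\theta F(u(s))-\int_s^te^{-\theta F}Le^{\theta F}\,ds'\Big).$$
The jumps of $\theta F$ are $O(K^{-1/2})$. So, up to time $s+T$, this martingale is at least $\exp(\theta(M_t^F-M_s^F)-C)$. Stop it at $s+T$, or earlier if the requirement fails. In case of failure, its value for the appropriate sign is at least $e^{\log^2K-C}$. Martingales from disjoint blocks have no common jumps, so their product has mean at most one. Markov's inequality applies.

Condition (R2) depends only on the clocks in the block, which are independent for disjoint blocks. The expected number of chains of $a$ arrows from one individual in one step is at most $(CS)^a/a!$. A failure requires $a\ge cR$, which gives the bound.

For (R3), given the past, a step is idle in the local process with probability at most $1/4$. This follows from Proposition \ref{idle} and the preceding estimate. Given the past, local processes in disjoint boxes are independent during a step. Multiply the factors $\frac45\,2^{\mathbf 1_{\rm idle}}$ over the steps of all the chosen runs. The product has mean at most one. A failed run of $a$ steps contributes at least $(4\sqrt2/5)^a$, and Markov's inequality applies again.
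\end{proof}

From now on $K$ is large, and we work in a regular block. If $n=0$, we also assume that $u(0,\cdot)=\rho^K$ on $\Lambda(z,30R)$, and we set $u(t)=u(0)$ for $t\in[-K,0]$. Condition (R1) has three consequences.

First, by \eqref{semi} and Lemma \ref{entropy}, if $V\le D$ on $\Lambda(y,\ell+r)\subset\Lambda(z,25R)$ during $[s,t]$, then
\begin{equation}\label{E}
X_{y,\ell}(t)-X_{y,\ell}(s)+c\int_s^t\cI_{y,\ell}\le\Big(\frac C{\ell^2}+\frac{C_D}K\Big)(t-s)+\frac{C_D\log^2K}{\ell^{d/2}}\sqrt{\frac{t-s+1}K}.
\end{equation}

Second, let $\ell\le R$ and $T=\ell^{3/2}$, and let $Q\subset\Lambda(z,25R)$ be a cube of radius at most $13\ell$. Lemma \ref{shear}, together with \eqref{path} and \eqref{semi}, gives
\begin{equation}\label{S}
\frac1T\int_{t-T}^t|Q|^{-2}\sum_{x,y\in Q}Y_{xy}^2\le C\ell^{-1/2}+\frac{C\ell}T\int_{t-T}^t\langle j^2\rangle_Q .
\end{equation}
Here we used $\ell/T+\ell/K+\ell\log^2K/\sqrt{KT}\le C\ell^{-1/2}$.

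Third, on any time interval of length $T_0$, the process is uniformly within $o(1)$, on $\Lambda(z,25R)$, of the solution of \eqref{ode} with the same starting configuration. To see this at a site $x_0$, apply Gronwall's inequality to the supremum of the difference over $x\in\Lambda(z,30R)$, with weight $e^{-|x-x_0|}$.

These three statements extend to negative times. During those times the configuration in the box is constant in space and time, and its drift is $O(1/K)$.

\subsection{Propagation of the mixed state}\label{sec:spread}

\begin{lem}\label{down}
Let $z'\in\{z,z-Re,z+Re\}$. If \eqref{band} holds for $z'$ throughout $[s,t]$, with $s\ge0$, then
$$X_{z',R}(t)\le X_{z',R}(s)-\frac{t-s}K+o(1),$$
uniformly in $s$ and $t$.
\end{lem}

\begin{proof}
By (R2) and (R3),
$$\int_s^t\cI_{z',R}\ge\frac AK\Big(\frac{t-s}2-2S\log^2K\Big).$$
Insert this in \eqref{E} and use $R^{-2}\le1/K$. We choose $A$ so large that the total coefficient of $(t-s)/K$ is at most $-2$. The last term of \eqref{E} is at most $(t-s)/K+o(1)$.
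\end{proof}

While $V\le D$ on $\Lambda(z',2R)$, the jumps of $X_{z',R}$ are $o(1)$. By the lemma, $X_{z',R}$ can then cross neither $[h_1,h_2]$ nor $[h_2,h_3]$ upward.

The next lemma transfers a bound on one average to a nearby average.

\begin{lem}\label{transfer}
Let $\ell\in[\ell_1,R]$ be a power of $2$, let $T=\ell^{3/2}$, and let $h\in[h_0,h_4]$. Let $Q$ be a cube of radius at most $13\ell$ containing $\Lambda(y,\ell)$ and $\Lambda(y',\ell')$, where $\ell'\in\{\ell/2,\ell\}$. Assume that its $2\ell$-neighborhood lies in $\Lambda(z,25R)$. Suppose that, throughout $[t-T,t]$, we have $V\le D$ on this neighborhood and $X_{y,\ell}\le h$. Then
$$X_{y',\ell'}(t)\le h+C_*D^2\ell^{-1/8},$$
where $C_*$ does not depend on $D$.
\end{lem}

\begin{proof}
For radii comparable to $\ell$ and durations at most $T$, the right-hand side of \eqref{E} is at most
$$C\ell^{-1/2}+C_DK^{-1/8}\log^2K\le C\ell^{-1/8}.$$
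Apply \eqref{E} to the weight concentric with $Q$ whose radius exceeds that of $Q$ by $\ell$. This gives $\int_{t-T}^t\langle j^2\rangle_Q\le CD$. By \eqref{S}, at some time $s\in[t-T,t]$,
$$|Q|^{-2}\sum_{x,x'\in Q}Y_{xx'}^2\le CD\ell^{-1/2}.$$

Let $\delta=\ell^{-1/8}$, so that $2\delta\le\eta$ for large $D$. Since $V\ge0$ and $X_{y,\ell}(s)\le h$, a fraction at least $c\delta$ of $Q$ has $V\le h+\delta$. Between such a site and a site with $V\ge h+2\delta$, the values of $G$ differ by at least $\delta$. Sites of the second kind therefore form a fraction at most $CD\ell^{-1/2}\delta^{-3}=CD\ell^{-1/8}$ of $Q$. Thus
$$X_{y',\ell'}(s)\le h+2\delta+CD^2\ell^{-1/8}.$$
Finally, apply \eqref{E} to $X_{y',\ell'}$ on $[s,t]$.
\end{proof}

Our last condition on $D$ is
\begin{equation}\label{Dlarge}
2C_*D^2\sum_{a\ge0}(2^a\ell_1)^{-1/8}\le\eta.
\end{equation}
It holds for large $D$ because $\ell_1\ge D^{20}$.

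\begin{lem}\label{extend}
Let $R'\in[20R,21R]$ be an integer and let $t\in[nK^2,(n+1)K^2]$. Suppose that $V\le D$ on $\Lambda(z,R')$ and $X_{z,R}\le h_3$ throughout $[t-K,t)$. Then $V(t,\cdot)\le D$ on $\Lambda(z,R'+1)$.
\end{lem}

\begin{proof}
Let $x_0\in\Lambda(z,R'+1)$. Choose $\nu\in\{-1,1\}^d$ pointing from $x_0$ toward $z$ in each coordinate, and set $y_\ell=x_0+10\ell\nu$. Then $x_0+\nu[2,18R]^d\subset\Lambda(z,R')$.

Apply Lemma \ref{transfer} with $Q=\Lambda(z,13R)$ to pass from $X_{z,R}$ to $X_{y_R,R}$. Then, for $\ell=R,R/2,\dots,2\ell_1$, apply it with $Q=\Lambda(y_\ell,6\ell)$ to pass from $X_{y_\ell,\ell}$ to $X_{y_{\ell/2},\ell/2}$. The $2\ell$-neighborhood of this cube is $x_0+\nu[2\ell,18\ell]^d$, as required.

These applications shorten the time interval by $O(R^{3/2})=o(K)$ in total. By \eqref{Dlarge}, they raise the bound by at most $\eta$. Hence $X_{y_{\ell_1},\ell_1}\le h_4$ throughout $[t-T_0,t)$.

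The solution of \eqref{ode} started from $u(t-T_0)$ is within $o(1)$ of the process, so it satisfies the hypotheses of Proposition \ref{det}. At $(t,x_0)$ it has $V\le D/2$. The process therefore has $V(t,x_0)\le D$.
\end{proof}

Say that $z$ is \emph{mixed at time $t$} if $V\le D$ on $\Lambda(z,20R)$ and $X_{z,R}\le h_2$ throughout $[t-K,t]$.

\begin{prop}\label{block}
Suppose that the block $(m,n)$ is regular and that $z=mRe$ is mixed at time $t_0=nK^2$. Then $V\le D$ on $\Lambda(z,20R)$ and $X_{z,R}\le h_3$ throughout $[t_0,t_0+K^2]$. Moreover, $z-Re$ and $z+Re$ are mixed at time $t_0+K^2$.
\end{prop}

\begin{proof}
Let $R(t)=20R+\min(R,\lfloor(t-t_0)/K\rfloor+1)$. Suppose that there is a first time $t\in[t_0,t_0+K^2]$ at which $V>D$ somewhere in $\Lambda(z,R(t))$. On $[t-K,t)$, we have $V\le D$ on $\Lambda(z,R(t)-1)$. We also have $X_{z,R}\le h_3$ there, by Lemma \ref{down}. Lemma \ref{extend} then gives a contradiction. Together with Lemma \ref{down}, this proves the first assertion. It also shows that $V\le D$ on $\Lambda(z,21R)$ from time $t_0+RK$ on.

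Let $z'=z\pm Re$. Lemma \ref{transfer}, with $Q=\Lambda(z,2R)$, gives $X_{z',R}\le h_4$ on $[t_0,t_0+K^2]$. Since $h_4-h_1<1$, Lemma \ref{down} shows that $X_{z',R}$ falls below $h_1$ by time $t_0+K$. Afterward it stays below $h_2$. As $(R+1)K\le K^2$, the site $z'$ is mixed at time $t_0+K^2$.
\end{proof}

\subsection{Conclusion}

We use the contour estimate for dependent oriented percolation (Durrett \cite[Theorem 4.1]{ten}). For all $M$ and $\varepsilon>0$, there is $\gamma>0$ with the following property. Declare the points $(m,n)$, with $n\ge0$ and $m+n$ even, open or closed. Suppose that any $N$ points at mutual distance more than $M$ are all closed with probability at most $\gamma^N$. Then, with probability at least $1-\varepsilon$, there is an infinite open path from the origin with increments $(\pm1,1)$.

Declare $(m,n)$ open if its block is regular. By Lemma \ref{regular}, the estimate applies with $M=60$ and with $\varepsilon\to0$ as $K\to\infty$. Reverse the time direction and declare all negative rows open. We find that each point is the end of an open path from row $0$ with probability $1-o(1)$, uniformly in the point.

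\medskip
(i) Every site is mixed at time $0$. Let $t\in[nK^2,(n+1)K^2]$, choose $m$ with $m+n$ even, and set $z=mRe$. By Proposition \ref{block}, $X_{z,R}(t)\le h_3$ with probability $1-o(1)$, uniformly in $t$. Translation invariance then gives
$$\E\min(V(t,0),D)\le h_3+o(1).$$
By Pinsker's inequality and $D\ge V(\rho)+1$, we have $\min(V(p),D)-V(\rho)\ge|p-\rho|^2/2$ on $\Delta$. Since $h_3$ can be taken arbitrarily close to $V(\rho)$, (i) follows.

(ii) Take a weak limit point of the time averages of the laws in (i). It is stationary by the Feller property, and it is translation invariant. Under it, $u(0)\to\rho$ in probability as $K\to\infty$. In particular, the event that all three types are present somewhere has probability tending to $1$.

The complement of this event is absorbing, so its indicator is almost surely constant along the stationary process. Conditioning on the event therefore preserves stationarity, as well as translation invariance. Under a translation invariant law, a type that is present somewhere is almost surely present at infinitely many sites.

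(iii) A site containing all three types allows every transition at that site and at its neighbors. Hence, with positive probability, the process reaches a configuration equal to $\rho^K$ on $\Lambda(0,30R)$, while always keeping a site with all three types. Apply the Markov property. With positive probability there is then an infinite open path from $(0,0)$. By Proposition \ref{block}, at all later times $V\le D$ on some box. \hfill$\square$

\appendix
\section{Estimates on the ecological time scale}

We prove Proposition \ref{det}. Throughout, $u$ solves \eqref{ode}. We often use the bound $\partial_tu_i\ge-Cu_i$. The difficulty is that $J$ does not control the spatial variation of $\log u_i$ where type $i+1$ dominates. We therefore begin with the periods during which one type dominates.

\paragraph{Pure phases.} Fix a small constant $\varepsilon_0\in(0,1/2)$, to be specified in the next proof. We say that $y$ is \emph{$i$-pure} on $[s_0,s_1]$ if $u_i(y)\ge1-\varepsilon_0$ throughout this interval.

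\begin{lem}\label{pure}
Suppose that $y$ is $i$-pure on $[s_0,s_1]$. For $|z-y|\le n$ and $t\in[s_0,s_1]$,
$$u_{i+1}(t,z)\le C_ne^{-c(s_1-t)},\qquad u_{i-1}(t,z)\le C_n\big(e^{-c(t-s_0)}+e^{-c(s_1-t)}\big).$$
In particular, $V(s_0,z)\ge c(s_1-s_0)-C_n$. The constants $c$ do not depend on $n$.
\end{lem}

\begin{proof}
On $[s_0,s_1]$, for $z\sim y$,
\begin{align}
\partial_tu_{i-1}(z)&\le Cu_{i+1}(z)-cu_{i-1}(z),\label{prey}\\
\partial_tu_{i+1}(y)&\ge cv_{i+1}(y)-Cv_{i-1}(y)u_{i+1}(y).\label{pred}
\end{align}
Integrate both inequalities, and average the first with weights $k(y-z)$. This gives
$$\int v_{i-1}(y)\le C+C\int v_{i+1}(y)\le C+C\varepsilon_0\int v_{i-1}(y).$$
We choose $\varepsilon_0$ small enough that this implies $\int v_{i-1}(y)\le C$.

The function $f(t)=u_{i+1}(t,y)\exp(C\int_{s_0}^tv_{i-1}(y))$ is then bounded. By \eqref{pred} and $k(0)>0$, it satisfies $f'\ge cv_{i+1}(y)$ and $f'\ge cf$. Hence
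$$\int_{s_0}^tv_{i+1}(y)\le Cf(t)\le Ce^{-c(s_1-t)}.$$
For $z\sim y$, we have $u_{i+1}(t,z)\le C\int_t^{t+1}v_{i+1}(y)$. This proves the first bound for $t\le s_1-1$, and it is trivial for later $t$. Inequality \eqref{prey} gives the second bound, after decreasing $c$.

Every neighbor of $y$ is thus $i$-pure on $[s_0+C,s_1-C]$. Induction on the distance extends both bounds with the same $c$. To extend the first bound back to $s_0$, use $\partial_tu_{i+1}\ge-Cu_{i+1}$.
\end{proof}

\begin{lem}\label{deep}
Let $H$ be large, and suppose that $V(t,y)\ge H$. There is $s\in[t-H,t]$ such that $V(s,z)\ge cH-C_n$ for all $n$ and all $|z-y|\le n$.
\end{lem}

\begin{proof}
For some $i$ we have $u_i(t,y)\le e^{-H}$. So $u_i(y)\le e^{-H/2}$ on $[t-cH,t]$. Consider the three fluxes $\Phi_m=\beta_mu_{m-1}(y)v_m(y)$. On this interval $\int\Phi_{i+1}\le1$. Since $\partial_tu_m(y)=\Phi_m-\Phi_{m+1}$, all three integrals are at most $2$. It follows that both the total variation of $u(y)$ and $\int\sum_mu_{m-1}(y)u_m(y)$ are at most $C$.

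Divide the interval into a large but fixed number of equal parts. On one part, the variation of $u(y)$ is at most $\varepsilon_0/2$. If $H$ is large, the integral bound shows that $u(y)$ comes within $\varepsilon_0/2$ of a vertex of $\Delta$ during that part. Thus $y$ is pure on an interval of length $cH$, and Lemma \ref{pure} applies.
\end{proof}

\paragraph{Differences between neighbors.} Differences of $V$ are controlled by the dissipation accumulated in the recent past.

\begin{lem}\label{gradient}
There is $C_1$ such that the following holds for large $D$. Let $x\sim y$, and suppose that $V\le D+1$ on $\Lambda(y,3r)$ during $[t-C_1D,t+1]$. Then
$$V(t,y)-V(t,x)\le C\big(\sqrt{\mathcal J}\log D+\mathcal J\big)+D^{-30},\qquad\mathcal J=\int_{t-C_1D}^{t+1}\sum_{z\in\Lambda(y,2r)}J(z)\,ds.$$
\end{lem}

\begin{proof}
It suffices to bound $\delta=\log(u_i(x)/u_i(y))$ for each $i$. Let $J_*$ be the integrand in $\mathcal J$. We have
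\begin{equation}\label{log}
\partial_t\log u_i(x)=\beta_iu_{i-1}(x)-\beta_{i+1}v_{i+1}(x)+\beta_i\sum_zk(x-z)\,u_{i-1}(x)\Big(\frac{u_i(z)}{u_i(x)}-1\Big).
\end{equation}
Subtract the same identity at $y$. By \eqref{J}, $|\delta'|\le C(\sqrt{J_*}+J_*)$.

Let $s_0$ be the last time at or before $t$ at which $u_{i+1}(y)\le1-\varepsilon_0$. By Lemma \ref{pure} and $V\le D+1$, it exists in $[t-C_1D,t]$ if $C_1$ is large. On $[s_0,s_0+1]$, either $u_i(y)\ge c$ or $u_{i-1}(y)\ge c$. The first or the second inequality of \eqref{J}, respectively, gives
$$\delta\le\frac{u_i(x)}{u_i(y)}-1\le C\big(\sqrt{J_*}+J_*\big).$$
So $\delta\le C(\sqrt{\mathcal J}+\mathcal J)$ at some time in $[s_0,s_0+1]$.

Let $B=\log^2D$. If the interval $[s_0+B,t-B]$ is nonempty, then on it Lemma \ref{pure} bounds $u_{i-1}$ and $1-v_{i+1}$, at both $x$ and $y$, by $Ce^{-cB}$. By \eqref{log} and \eqref{J}, we have $|\delta'|\le C(e^{-cB}+J_*)$ there.

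The rest of $[s_0,t+1]$ has length at most $2B+1$. By the Cauchy-Schwarz inequality, it contributes at most $C(\sqrt{B\mathcal J}+\mathcal J)$ to $\int|\delta'|$. Finally, $CDe^{-cB}\le D^{-30}$ for large $D$.
\end{proof}

\paragraph{Proof of Proposition \ref{det}.} Write $X_\ell=X_{x_0+10\ell\nu,\,\ell}$. Let $\ell_0$ be a large power of $2$, which we shall choose before $D$. For a power of two $\ell\in(\ell_0,\ell_1]$, set
$$\alpha=D^{2/3}+D\ell^{-1/2},\qquad T=T(\ell)=\alpha\ell^2.$$
We claim that, for $2T\le t\le T_0$,
\begin{equation}\label{descend}
X_{\ell/2}(t)\le\sup_{[t-T,t]}X_\ell+C\big(D^{2/3}\log D+D\ell^{-1/2}\big).
\end{equation}

Both weights are supported in $Q=\Lambda(x_0+10\ell\nu,6\ell)$. Let $Q^+$ be its $\ell/2$-neighborhood. Apply Lemma \ref{entropy} to the concentric weight of radius $7\ell$. Since $\alpha\le2D$, we obtain
$$\int_{t-2T}^t\langle J\rangle_{Q^+}\le CD.$$
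If $\ell_0$ is large, then $T\ge C_1D$. So the quantity $\mathcal J$ of Lemma \ref{gradient}, averaged over the sites of $Q$ and the times in $[t-T,t-1]$, is at most $CD^2/T$. By that lemma, \eqref{path} and Jensen's inequality, the time average of $X_{\ell/2}-X_\ell$ is at most
$$C\ell\Big(\frac{D\log D}{\sqrt T}+\frac{D^2}T+D^{-30}\Big)\le C\big(D^{2/3}\log D+D\ell^{-1/2}\big).$$
Choose a time at which the difference satisfies this bound. Between that time and $t$, Lemma \ref{entropy} shows that $X_{\ell/2}$ increases by at most $CT/\ell^2=C\alpha$. This proves \eqref{descend}.

Take $T_0=D+2\sum_\ell T(\ell)$, and apply \eqref{descend} successively from $\ell=\ell_1$ down to $\ell=2\ell_0$. Throughout $[T_0-D,T_0]$,
$$X_{\ell_0}\le h_5+CD^{2/3}\log^2D+CD\ell_0^{-1/2}.$$
If $V(T_0,x_0)>D/2$, then Lemma \ref{deep} gives a time in this interval at which $X_{\ell_0}\ge cD-C_{\ell_0}$. The constants $c$ and $C$ in these two bounds do not depend on $\ell_0$. Choose $\ell_0$ such that $C\ell_0^{-1/2}<c/2$. The two bounds are then incompatible for all large $D$. \hfill$\square$

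\end{document}
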